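\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathscr E}
\newcommand{\pD}{{}^{\mathrm p}D^{\ge 0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}
\title{Moments of Artin--Schreier $L$-functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L$-functions of the curves $y^p-y=f(x)$ over a fixed, sufficiently large finite field of odd characteristic, when $f$ is a polynomial of degree $d\to\infty$ and only its lowest $\varepsilon d$ coefficients vary. Under an explicit condition on the remaining coefficients, every mixed moment over such an interval agrees with the moment over the whole family, with a power saving. The condition holds for almost all intervals and is unnecessary when $\varepsilon>1/2$, a threshold which is sharp. When it fails, we identify the correction, which comes from the root number. We deduce an asymptotic formula for the $k^{\text{th}}$ moment in short intervals for all $k\le p$. Even for the whole family, this improves a theorem of Florea, Jones and Lal\'in.
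\end{abstract}

\maketitle

\section{Introduction}

This paper concerns moments of Artin--Schreier $L$-functions over very small subfamilies. Moments of $L$-functions are predicted by the conjectures of \cite{KS,CFKRS}, and they become harder to compute as the family shrinks relative to the conductor. For Dirichlet characters of conductor $Q$ in a coset, Petrow and Young \cite{PY} bounded the fourth moment on cosets of size $Q^{2/3+\varepsilon}$. Garcia and Young \cite{GY} evaluated the second moment on cosets of size $Q^{2/5+\varepsilon}$ and found an unexpected secondary term, which Young \cite{You} traced to a correlation between the root number and the Dirichlet coefficients. Over a large fixed finite field, high moments of complete families have been computed by Sawin \cite{Saw21,Saw20} and, for quadratic characters, in \cite{BDPW,MPPRW}.

The zeros of Artin--Schreier $L$-functions over a fixed field were studied by Entin \cite{Ent} and Entin--Pirani \cite{EP}, and their moments by Florea, Jones and Lal\'in \cite{FJL}. To state the result of \cite{FJL}, let $q$ be a power of an odd prime $p$, let $\psi$ be a non-trivial additive character of $\F_p$, and put $\psi_q=\psi\circ\tr_{q/p}$. For $f\in\F_q[x]$ of degree $d\geq 2$ prime to $p$,
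\[
\mathcal L(u,f,\psi)=\sum_{F\text{ monic}}\psi_q\Big(\sum_{F(z)=0}f(z)\Big)u^{\deg F}
\]
is a polynomial of degree $N=d-1$. Sums over roots are taken with multiplicity. We write $L(f)=\mathcal L(q^{-1/2},f,\psi)$, and we write the leading coefficient of $\mathcal L$ as $\epsilon(f)q^{N/2}$, so that $\epsilon(f)$ is the root number. The polynomial family $\mathcal{AS}_d^0$ consists of the $f$ of degree $d$ with no monomial $x^{pj}$, $j>0$. Put
\[
C_k=\prod_P\Bigg(\frac1p\sum_{j=0}^{p-1}\Big(1-\frac{\xi_p^j}{\sqrt{|P|}}\Big)^{-k}\Bigg)
=\sum_{R\text{ monic}}\frac{d_k(R^p)}{|R|^{p/2}},
\]
where $P$ runs over monic irreducibles, $|R|=q^{\deg R}$, $\xi_p=e^{2\pi i/p}$, and $d_k$ is the $k$-fold divisor function. Angle brackets denote averages over $f$. Implied constants may depend on $q$ and on the order of the moment, and on nothing else. For $2\le k<\sqrt q$, Theorem 1.1 of \cite{FJL} gives
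\begin{equation}\label{old}
\langle L(f)^k\rangle_{\mathcal{AS}_d^0}=C_k+O\Big(d^k(k+2)^{(k+1)d}q^{-\frac d2\left(1-\frac{k+1}p\right)}\Big).
\end{equation}

We will obtain the same main term from far less averaging. Fix $a\in\F_q^*$ and let $\cP$ be the set of polynomials $ax^d+\sum_{j<d}a_jx^j$. For $f_0\in\cP$ and $0\le m<d$, the \emph{interval} with center $f_0$ and radius $m$ is
\[
I=\{f_0+g:\deg g\le m\}.
\]
Replacing $cx^{pj}$ by $c^{1/p}x^j$ does not change the $L$-function. Hence, if $f_0\in\mathcal{AS}_d^0$, moments over $I$ equal moments over $I\cap\mathcal{AS}_d^0$.

When $m<d/2$, define a linear form on polynomials of degree at most $m$ by
\[
\beta(g)=\sum_{f_0'(z)=0}g(z).
\]
By Newton's identities it depends only on $I$. Let $r(I)\le m+1$ be the least degree of a monic $H\in\F_q[x]$ such that $\beta$ vanishes on all multiples of $H$ of degree at most $m$. Equivalently, $r(I)$ is the least degree of the denominator of a rational function equal to $f_0''/f_0'+O(x^{-m-2})$ at infinity. Set
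\[
\delta(I)=\begin{cases} r(I)/128&\text{if }m<d/2,\\ (m-d/2)/1152&\text{if }m\ge d/2,\end{cases}
\qquad\qquad \omega=\epsilon(ax^d).
\]

\begin{thm}\label{thmk}
Let $1\le k\le p$. Put $M_k=C_k$ for $k<p$, and $M_p=(1+\omega^p)C_p$. For every interval $I$,
\[
\langle L(f)^k\rangle_I=M_k+O\big(d^{k+1}2^{(k+1)d}q^{-\delta(I)}\big).
\]
Moreover, with $\kappa=\max(2,\lceil p/k\rceil)$,
\begin{equation}\label{full}
\langle L(f)^k\rangle_{\cP}=M_k+O\Big(d^{k+1}2^{(k+1)d}q^{-\frac d2\left(1-\frac1p-\frac1\kappa\right)}\Big).
\end{equation}
\end{thm}

\begin{rmk}
If $m<d/2$, all but a proportion $q^{1-m/9}$ of the intervals have $r(I)>m/9$ (Lemma \ref{rare}). For an explicit example, the center $ax^d+x^{d-j}$ with $1\le j\le m$ and $p\nmid j(d-j)$ gives $r(I)\ge j$. Thus, for any $\varepsilon>0$ and any fixed $q>2^{1152(k+1)/\varepsilon}$, we get a power saving in almost every interval of radius $\lceil\varepsilon d\rceil<d/2$, and in \emph{every} interval of radius at least $(\frac12+\varepsilon)d$. The constant $\frac12$ cannot be lowered (Section \ref{rmt}).

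Averaging \eqref{full} over $a$ improves \eqref{old}, because $1/\kappa\le k/p$ and $k+2$ is replaced by $2$. For $q=p$ it gives about $\log p/\log4$ moments, in place of about $\log p/(2\log\log p)$. The case $k=p$ shows that $k<p$ is the longest initial range in which the main term on $\cP$ is $C_k$.
\end{rmk}

The passage from $\cP$ to $I$ works for all mixed moments, with no restriction in terms of $p$, and it extends to the intervals with small $r(I)$. For $m<d/2$, choose $H$ of degree $r(I)$ as above, and define for $f\in\cP$
\[
\sigma(f)=\sum_{f'(z)=0}f(z),\qquad
\theta(f)=\sigma(f)-\sigma(f_0)-\beta\big((f-f_0)\bmod H\big).
\]
By Lemma \ref{root}, $\epsilon(f)=\omega\,\psi_q(\sigma(f))$, and $\theta$ vanishes on $I$. So on $I$ the root number is determined by $f \bmod H$.

\begin{thm}\label{thmmixed}
Let $k,k'\ge0$ be any integers, $K=k+k'$, and $\Lambda(f)=L(f)^k\overline{L(f)}{}^{k'}$. For every interval $I$,
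\begin{equation}\label{first}
\langle\Lambda(f)\rangle_I=\langle\Lambda(f)\rangle_{\cP}+O\big(d^{K+1}2^{(K+1)d}q^{-\delta(I)}\big).
\end{equation}
If $m<d/2$, we also have
\begin{equation}\label{second}
\langle\Lambda(f)\rangle_I=\sum_{c\in\F_p}\big\langle\Lambda(f)\,\psi_q(c\theta(f))\big\rangle_{\cP}
+O\big(d^{K+1}2^{(K+1)d}q^{-(m-r(I))/128}\big).
\end{equation}
\end{thm}

For each interval with $m<d/2$, one of the two formulas saves a factor $q^{m/256}$. To this accuracy, the root number is the only way in which the moments of an interval can differ from those of the whole family. The proof works coefficient by coefficient, so it also applies when the $K$ factors are evaluated at arbitrary points of the circle $|u|=q^{-1/2}$.

The second absolute moment is computed in \cite[Theorem 1.2]{FJL}, by an argument that is unchanged when the leading coefficient is fixed. Together with \eqref{first}, it gives
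\[
\langle|L(f)|^2\rangle_I=\frac{(1-q^{1-p})d}{(1-q^{1-p/2})^2}-\frac{2pq^{1-p/2}(1-q^{-p/2})}{(1-q^{1-p/2})^3}+O\big(d^38^dq^{-\delta(I)}\big).
\]
We do not evaluate the right side of \eqref{first} for general $(k,k')$, nor the twisted averages in \eqref{second}. As with \eqref{old}, our error terms are small only when $q$ is large in terms of the order of the moment. The constants $128$ and $1152$ have not been optimized.

The proof of \eqref{full} adapts Sawin's method \cite{Saw21}, which bounds cohomology through a singular locus. We combine it with a weighted version of the Betti number argument of Wan and Zhang \cite{WZ}. For Theorem \ref{thmmixed} the singular locus can be too large for that method, and we compare the cohomology of $I$ and of $\cP$ without computing either. By stationary phase, the difference between them is governed by linear relations among the critical values of $f$. The main new point, Lemma \ref{rigid}, is that on a subvariety of small codimension such a relation must have almost all of its coefficients equal. These nearly constant relations are the ones seen by the root number.

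Section \ref{background} collects the background and some lemmas. Theorems \ref{thmk} and \ref{thmmixed} are proved in Sections \ref{proof1} and \ref{proof2}. In Section \ref{rmt} we compare the results with random matrix models.

\section{Artin--Schreier sheaves and $L$-functions}\label{background}

\subsection{Some generalities on $\ell$-adic sheaves}
Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Cohomology is taken over an algebraic closure. For a regular function $g$, let $\E(g)$ be the Artin--Schreier sheaf with trace function $\psi_q(g)$. We use three standard facts.

\begin{enumerate}
\item[(S1)] (\cite[\S\S4.1, 4.2]{BBD}.) A lisse sheaf on a smooth variety of dimension $n$, shifted by $[n]$, is perverse. The category $\pD$ is preserved by $Rj_*$ for an open immersion $j$, by $R\pi_!$ for an affine map $\pi$, and by restriction to the zero locus of a function followed by the shift $[-1]$. An object of $\pD$ supported in dimension at most $\nu$ has no cohomology sheaves in degrees below $-\nu$.
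\item[(S2)] (Contraction; see \cite{Spr}.) Let $\Gm$ act on an affine space with positive weights, and let $Y$ be a non-empty closed stable subvariety. For an equivariant complex $\cK$ on $Y$, the stalk $\cK_0$ at the origin equals $R\Gamma(Y,\cK)$.
\item[(S3)] (Trace formula, duality and \cite{Del}.) If $W$ is lisse and pure of weight $0$ on an affine space $Y$ over $\F_q$, then
\[
\langle\tr(\Fr|W)\rangle_{Y(\F_q)}=\sum_{i=0}^{\dim Y}(-1)^i\tr\big(\Fr^{-1}|H^i(Y,W^\vee)\big),
\]
and the eigenvalues in the $i^{\text{th}}$ term have modulus at most $q^{-i/2}$.
\end{enumerate}

Our varieties will often carry a function $s$. We then write $Y^\circ$ for the locus $s\neq0$ in $Y$, and $j$ for its inclusion.

\begin{lem}\label{vanish}
Let $s$ be a function on a variety $T$, and let $\cG$ be a lisse sheaf on $T^\circ$.
\begin{enumerate}
\item[(a)] Let $\lambda_1,\dots,\lambda_n$ be functions on $T^\circ$ such that $\sum c_i\lambda_i$ is a negative power of $s$ for some functions $c_i$ on $T$. Then $Rj_*(\cG\otimes\E(\sum\lambda_iu_i))$, on $T\times\A^n_u$, vanishes along $s=0$.
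\item[(b)] If $(\pi,\varphi):Y\to T\times\A^1$ is smooth, then $Rj_*(\pi^*\cG\otimes\E(s^{-d}\varphi))$ vanishes along $s=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the graph of $\lambda$ is closed in $T\times\A^n$. So $j_!$ and $Rj_*$ agree on the sheaf $\cG$ placed on this graph. The Fourier transform over $T$ commutes with both functors, since its $!$ and $*$ versions coincide \cite{KL}. This proves (a). Part (b) follows from the case $n=1$, $\lambda_1=s^{-d}$, by smooth base change.
\end{proof}

\subsection{Artin--Schreier $L$-functions}
We regard $\cP$, $I$, and the set $\cM_n$ of monic polynomials of degree $n$ as affine spaces. The groups $H^1_c(\A^1,\E(f))$ form a lisse sheaf $V$ on $\cP$, pure of weight $1$ and rank $N$, and $\mathcal L(u,f,\psi)=\det(1-u\Fr|V_f)$. Replacing $f$ by $-f$ gives the dual of $V$, up to a twist. As in \cite{Saw20}, we expand $\Lambda$ as a signed sum of the trace functions of the $d^K$ sheaves
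\begin{equation}\label{W}
W=\bigotimes_{i\le k}{\textstyle\bigwedge^{n_i}}V\otimes\bigotimes_{k<i\le K}{\textstyle\bigwedge^{n_i}}V^\vee,\qquad 0\le n_i\le N,
\end{equation}
each twisted to have weight $0$.

Give $a_j$ weight $d-j$ and $s$ weight $1$, and put
\[
f_s(x)=s^{-d}f(sx).
\]
The map $(f,s)\mapsto f_s$ from $\cP\times\Gm$ to $\cP$ is $\Gm$-invariant. \emph{Sheaves on $\cP$ are always pulled back to $\cP\times\Gm$ by this map.} After rescaling $x$, the stalk of $V$ at $(f,s)$ is $H^1_c(\A^1,\E(s^{-d}f))$.

\subsection{Stationary phase}
Let $f_1$ be a point of $\cP$ over an algebraically closed field, and let $B$ be the strict henselization of $\cP\times\A^1_s$ at $(f_1,0)$. The next lemma is Laumon's stationary phase principle with parameters. In this lemma, and in the local computations based on it, we use coefficients in $\mathbb Z_\ell[\xi_p]/\ell^n$, so that sheaves on a henselization descend to an \'etale neighborhood. The conclusions pass to the limit.

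\begin{lem}\label{phase}
On $B^\circ$ we have $V=\bigoplus_zV_z$, where $z$ runs over the distinct roots of $f_1'$. The sheaf $V_z$ depends only on the germ of $f$ at $z$, up to change of coordinate over $B$, and its formation commutes with local base change. If $z$ is a simple root, lift it to a root of $f'$ over $B$. Then
\[
V_z\cong\E(s^{-d}f(z))\otimes\mathcal Q,
\]
where $\mathcal Q$ is a tame sheaf of rank one pulled back from the $s$-line.
\end{lem}
\begin{proof}
Let $X=\mathbb P^1_B$, and let $\mathcal F$ be the extension by zero of $\E(s^{-d}f(x))$ to $X$. The extension by zero of $\E(ty)$ to $\A^1_y\times\mathbb P^1_t$ is universally locally acyclic over $\mathbb P^1_t$ \cite[1.3.1.2]{Lau}. Hence $\mathcal F$ is universally locally acyclic over $B$ at every point of the closed fiber other than $\infty$ and the roots of $f_1'$.

Let $b$ be a geometric point of $B^\circ$. By proper base change, $R\Gamma(X\times_BB_{(b)},\mathcal F)=V_b[-1]$ is the cohomology of a complex on the closed fiber whose stalk at $z$ is $R\Gamma(X_{(z)}\times_BB_{(b)},\mathcal F)$. This stalk is zero at the locally acyclic points. Therefore $V=V_\infty\oplus\bigoplus_zV_z$, where $V_z[-1]$ is the direct image of $\mathcal F$ under $X_{(z)}\to B$. The base change maps of the summands are isomorphisms because their sum is one.

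Over the line $f=f_1$, the sheaf $V_\infty$ is a pullback of the local Fourier transform $\mathcal F^{(\infty,\infty')}$ of the direct image of the constant sheaf under $f_1$. This direct image is tame at infinity, so $V_\infty=0$ by \cite[2.4.3]{Lau}. At a simple root we have $f=f(z)+y^2$ in a suitable coordinate $y$, as $p$ is odd. This gives the last claim, with $\mathcal Q_s=H^1_c(\A^1,\E(s^{-d}y^2))$.
\end{proof}

\subsection{Root numbers}
The $f$ with $f'$ squarefree are dense in $\cP$, since one of $ax^d+x$ and $ax^d+x^2$ is such a polynomial when $d>2$. At a simple root $z$ of $f'$, the derivative of the critical value $f(z)$ in the direction $g$ is $g(z)$. By density,
\begin{equation}\label{dsigma}
(\mathrm d\sigma)_f(g)=\sum_{f'(z)=0}g(z)\qquad\text{for all } f\in\cP.
\end{equation}
Formulas like the first one below are classical (compare \cite{Kat87,Lau}).

\begin{lem}\label{root}
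We have $\epsilon(f)=\omega\,\psi_q(\sigma(f))$. If $m<d/2$, then $\sigma(f+g)=\sigma(f)+\beta(g)$ identically for $f\in I$ and $\deg g\le m$.
\end{lem}
\begin{proof}
Let $f'$ be squarefree. The map $s\mapsto f_s$ extends to $\mathbb P^1\setminus\{0\}$, with value $ax^d$ at infinity. The pullback of $\det V\otimes\E(-\sigma)$ to this affine line is tame at $s=0$ by Lemma \ref{phase}, so it is geometrically constant. Its Frobenius traces at $f$ and at $ax^d$ are therefore equal. This holds over every finite extension, and Chebotarev's theorem extends it to all $f$.

The polynomial $\sigma$ is homogeneous of weight $d$, while $a_0,\dots,a_m$ have weight greater than $d/2$. So $\sigma$ is affine-linear on $I$, and \eqref{dsigma} gives its linear part.
\end{proof}

\begin{lem}\label{rare}
Let $m<d/2$, and let $J\subseteq\{1,\dots,m\}$ consist of $h$ consecutive integers. Let the coefficients $a_{d-j}$ of $f_0$ with $j\in J$ and $p\nmid j(d-j)$ vary, and fix the others. Then $r(I)\le h/9$ for a proportion at most $q^{1-h/9}$ of these centers.
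\end{lem}
\begin{proof}
At least $\lfloor h/3\rfloor$ coefficients vary. By Newton's identities, $\beta(x^j)+\frac{j(d-j)}{da}a_{d-j}$ is a polynomial in the $a_i$ with $i>d-j$. Hence $\beta$ determines the varying coefficients. At most $q^{2r}$ forms $\beta$ have $r(I)\le r$, since each is determined by a recurrence of order $r$ and by $r$ initial values.
\end{proof}

\subsection{Betti numbers}
Give the coordinates of $\cM_n=\A^n/S_n$ their natural weights $1,\dots,n$. We follow the method of \cite{WZ}, keeping track of these weights.

\begin{lem}\label{betti}
Let $G$ be a polynomial of weighted degree at most $d$ on $Y=\prod_{i=0}^K\cM_{n_i}$. Then $\dim H^j_c(Y,\E(G))\le2^{(K+1)N}$ for every $j$.
\end{lem}
\begin{proof}
We use induction on $M=\dim Y$, the case $M=0$ being trivial. The groups with $j<M$ vanish. For $j>M$, Deligne's weak Lefschetz theorem \cite[Corollary 3.4.1]{Kat93} shows that $H^j_c(Y,\E(G))$ is a quotient of $H_c^{j-2}(Y',\E(G))$, where $Y'$ is a general affine hyperplane. On $Y'$, eliminate a coordinate of largest weight. This lowers one $n_i$ by $1$ and does not raise the weighted degree of $G$, so the induction hypothesis applies.

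Let $j=M$, and let $\Phi$ be the sum of the $d^{\text{th}}$ powers of all $M$ roots. By (S1), the sheaf $\tau\mapsto H^M_c(Y,\E(G+\tau\Phi))$ on $\A^1$ has no sections with finite support. Its rank at $\tau=0$ is thus at most its generic rank. For general $\tau$, the pullback of $G+\tau\Phi$ to the space $\A^M$ of roots has degree $d$ and a nonsingular leading form. The groups $H^M_c(\A^M,\E(\cdot))$ form a lisse sheaf on the space of such polynomials \cite[\S3.7]{Del}. Those invariant under $\prod S_{n_i}$ form a connected subvariety, so the rank of the invariant part can be computed at $\Phi$. By the K\"unneth formula it is $\prod_i\binom N{n_i}\le2^{(K+1)N}$.
\end{proof}

We have $\bigwedge^nV_f[-n]=R\Gamma_c\big(\cM_n,\E(\sum_{F(z)=0}f(z))\big)$. Identify $\cP$ with $\cM_d$. Lemma \ref{betti} and duality then give, for $W$ as in \eqref{W} and $c\in\F_p$,
\begin{equation}\label{bettiW}
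\dim H^i(\cP,W),\quad \dim H^i(\cP,W\otimes\E(c\theta)),\quad \dim H^i(I,W)\ \le\ 2^{(K+1)N}.
\end{equation}
For the last bound, substitute constants for $a_{m+1},\dots,a_{d-1}$ in the phase. The unused variables only shift the cohomology.

\section{Proof of Theorem \ref{thmk}}\label{proof1}

The exponent saved in \eqref{full} is at least $d/12\ge\delta(I)$. So the first assertion of Theorem \ref{thmk} follows from \eqref{full} and \eqref{first}. The latter is proved independently in Section \ref{proof2}, and here we prove \eqref{full}.

Let $\pi_j(F)=\sum_{F(z)=0}z^j$. For $\mathbf n\in\{0,\dots,N\}^k$, put $n=\sum n_i$, and let $X\subseteq\prod\cM_{n_i}$ be defined by $\pi_j(F)=0$ for $0\le j\le N$, where $F=F_1\cdots F_k$. Averaging over $a_0,\dots,a_N$ gives
\[
\langle L(f)^k\rangle_\cP=\sum_{\mathbf n}S(\mathbf n),\qquad
S(\mathbf n)=q^{-n/2}\sum_{(F_i)\in X(\F_q)}\psi_q(a\pi_d(F)).
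\]
The Vandermonde determinant shows that
\begin{equation}\label{pth}
\text{at a point of $X$ where $F$ has at most $N$ distinct roots, $F$ is a $p^{\text{th}}$ power.}
\end{equation}

\begin{lem}\label{offdiag}
Let $n>N$, $D=N-\lfloor N/p\rfloor$ and $\nu=\min(n/p,\,N/\lceil p/k\rceil)$. Then
\[
S(\mathbf n)\ll d\,2^{(k+1)d}q^{-(D-\nu)/2}.
\]
\end{lem}
\begin{proof}
We may assume that $p\mid n$, since otherwise $X$ is empty. As $\pi_{pj}=\pi_j^p$, the scheme $X$ is cut out by the $\pi_j$ with $j\le N$ and $p\nmid j$. By Newton's identities, these equations say that $D$ of the coefficients of $F$ vanish. Multiplication of monic polynomials is finite and surjective, so $\dim X=n-D$.

Suppose that $\pi_d:X\to\A^1$ is not smooth at a point. Then the differentials of the $\pi_j$ with $j\le d$ and $p\nmid j$ are dependent there. So there is a polynomial $g$, with $\deg g\le d$ and $g'\ne0$, such that $\sum_{F_i(z)=0}g(z)$ has zero differential on $\cM_{n_i}$ for each $i$. Its derivative in a direction $G$, with $\deg G<n_i$, is minus the sum of the finite residues of $g'G\,\mathrm dx/F_i$. Hence $F_i\mid g'$ for all $i$. By \eqref{pth}, every root of $F$ has multiplicity at least $p$ in $F$, and therefore at least $\lceil p/k\rceil$ in $g'$. Thus $F$ has at most $\nu$ distinct roots, and the non-smooth locus has dimension at most $\nu$.

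Let $\mathbb D_X$ be the dualizing complex, so that $\mathbb D_X[-\dim X]\in\pD$. Let $\cK$ be the restriction to $s=0$ of the complex $Rj_*(\mathbb D_X\otimes\E(-as^{-d}\pi_d))$ on $X\times\A^1_s$. By Lemma \ref{vanish}(b), $\cK$ is supported on the non-smooth locus. By (S1), $\cK[-\dim X]\in\pD$, so $\cK$ vanishes in degrees below $-\dim X-\nu$. Now let $\Gm$ scale $s$ and all the roots. By (S2), the stalk of $\cK$ at the origin is
\[
R\Gamma_c(X,\E(a\pi_d))^\vee\otimes R\Gamma(\Gm,\overline{\mathbb Q}_\ell).
\]
Hence $H^i_c(X,\E(a\pi_d))=0$ for $i>n-D+\nu$. Up to a shift and a twist, these groups are the $H_c^*(\cP,W)$ with $k'=0$. By \eqref{bettiW}, their total dimension is at most $(d+1)2^{(k+1)N}$. The trace formula and Deligne's bound finish the proof.
\end{proof}

\begin{proof}[Proof of \eqref{full}]
By \eqref{pth} and the divisor bound, the terms with $n\le N$ contribute
\[
\sum_{\deg R\le N/p}\frac{d_k(R^p)}{|R|^{p/2}}=C_k+O\big(2^dq^{-\frac d2(1-\frac2p)}\big).
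\]
This error is admissible because $\kappa\le p$. If $k<p$, we apply Lemma \ref{offdiag} to the remaining terms. There are at most $d^k$ of them, and $D-\nu\ge N(1-1/p-1/\kappa)$.

Let $k=p$, and write $\mathcal L(uq^{-1/2},f,\psi)^p=\sum_n\gamma_nu^n$. The functional equation and Lemma \ref{root} give $\gamma_{pN-n}=\omega^p\overline{\gamma_n}$. Therefore
\[
L(f)^p=\sum_{n\le pN/2}\gamma_n+\omega^p\sum_{n<pN/2}\overline{\gamma_n}.
\]
Both sums contain all the terms with $n\le N$, and their other terms have $\nu\le n/p\le N/2$. So each sum has average $C_k$, up to the stated error.
\end{proof}

\section{Proof of Theorem \ref{thmmixed}}\label{proof2}

We assume that $m<d/2$ until the last paragraph of this section. Let $\cA\cong\A^{m+1}$ be the interval of radius $m$ with center $ax^d$, over $\overline\F_q$. It is stable under $\Gm$. We begin with two lemmas on the critical points of its members.

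\begin{lem}\label{codim}
Let $e_1,\dots,e_c\ge2$ satisfy $\sum(e_i+1)\le m+1$. The $f\in\cA$ for which $f'$ has distinct roots of multiplicities at least $e_1,\dots,e_c$ form a set of codimension at least $\sum(e_i-\lfloor e_i/p\rfloor-1)$.

In particular, let $\rho\geq 0$ be an integer with $5\rho+2\le m$. At a general point of an irreducible subvariety of codimension at most $\rho$, the multiple roots of $f'$ have total multiplicity at most $3\rho$.
\end{lem}
\begin{proof}
Fix the $c$ roots. The condition at the $i^{\text{th}}$ one is the vanishing of the Taylor coefficients of $f$ of orders $j\le e_i$ with $p\nmid j$. These conditions are independent by Hermite interpolation, which proves the first claim.

If the total multiplicity exceeds $3\rho$, we can choose the $e_i$ with sum $3\rho+1$ or $3\rho+2$. Since $e-\lfloor e/p\rfloor-1\ge e/3$ for $e\ge2$, the codimension then exceeds $\rho$.
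\end{proof}

The proof of the next lemma intersects a variety with itself, in the manner of Fulton and Hansen \cite{FH}.

\begin{lem}\label{rigid}
Let $m\ge50\rho+17$, and let $Z\subseteq\cA$ be a closed, irreducible, $\Gm$-stable subvariety of codimension at most $\rho$. Let $f$ be its geometric generic point, and let $Q$ be the monic factor of $f'$ formed by the multiple roots, with their multiplicities. Suppose that a function $\mu$ from the simple roots of $f'$ to $\F_p$ satisfies
\begin{equation}\label{relation}
\sum_z\mu(z)g(z)=0\qquad\text{whenever } Q^3\mid g\text{ and }\deg g\le m.
\end{equation}
Then $\mu$ is constant outside a set of at most $18\rho+4$ roots.
\end{lem}
\begin{proof}
List the roots of $f'$ as $z_1,\dots,z_N$. Put $\mu_j=\mu(z_j)$, with $\mu_j=0$ at multiple roots. The closure $\widetilde Z$ of $(f,z_1,\dots,z_N)$ in $\cA\times\A^N$ is finite over $Z$ and $\Gm$-stable, so it contains the origin. The polynomial $Q$ and the relation \eqref{relation} extend over $\widetilde Z$. By Lemma \ref{codim}, $\deg Q\le3\rho$.

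Suppose that the conclusion fails. A maximal family of disjoint pairs of simple roots with different values of $\mu$ then has at least $h=9\rho+3$ members. Denote $h$ of these pairs of indices by $(i,i')$, $1\le i\le h$.

We first make each pair collide. The equations $z_i=z_{i'}$ define a non-empty subset of $\widetilde Z$. Let $y$ be a general point of one of its components. The image of this component in $\cA$ has codimension at most $\rho+h=10\rho+3$. Let $J$ be the set of $j$ for which $z_j(y)$ is a multiple root, and let $c$ be the number of distinct values among $z_1(y),\dots,z_h(y)$. The two parts of Lemma \ref{codim} give
\[
|J|\le30\rho+9,\qquad \rho+h\ge\tfrac43h-c.
\]
Thus $c\ge t:=2\rho+1$, and we may assume that $z_1(y),\dots,z_t(y)$ are distinct.

Next we separate one pair in two different ways. Let $\cA_t$ be the variety of tuples $(f,w_1,\dots,w_t)$, where $f\in\cA$ and the $w_i$ are distinct roots of $f'$. By Hermite interpolation, $\cA_t$ is smooth of dimension $m+1$, and the locus where all the $w_i$ are multiple has codimension $t$. Near $y$ we have two quasi-finite maps from $\widetilde Z$ to $\cA_t$, given by $w_i=z_i$ and by $w_i=z_{i'}$. They agree at $y$. Since $\cA_t$ is smooth, their fiber product has a component through $(y,y)$ of dimension at least
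\[
2\dim Z-(m+1)\ge m+1-2\rho.
\]
Let $(y_1,y_2)$ be its generic point. The points $y_1$ and $y_2$ have the same polynomial $f$. As $t>2\rho$, there is an $i\le t$ such that $w=z_i(y_1)=z_{i'}(y_2)$ is a simple root of $f'$.

Choose a permutation $\tau$ with $z_j(y_1)=z_{\tau(j)}(y_2)$ for all $j$. Then $\tau(i)=i'$. Specializing to $(y,y)$ shows that $\tau$ fixes every $j\notin J$. Let $Q_1,Q_2$ be the values of $Q$ at $y_1,y_2$. Their roots are multiple roots of $f'$, so
\[
g=Q_1^3Q_2^3\prod_{j\in J,\ j\ne i}\big(x-z_j(y_1)\big)
\]
does not vanish at $w$. Its degree is at most $48\rho+8\le m$. Apply \eqref{relation} to $g$ at $y_1$ and at $y_2$, and subtract. The terms with $j\notin J$ cancel, and what remains is $(\mu_i-\mu_{i'})g(w)=0$. This is a contradiction.
\end{proof}

\begin{prop}\label{compare}
Let $W$ be as in \eqref{W}, and let $n\ge0$ be an integer. Suppose that either
\begin{enumerate}
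\item[(i)] $r(I)\ge64n+20$ and $\cW=W$, or
\item[(ii)] $m-r(I)\ge64n+20$ and $\cW=\bigoplus_{c\in\F_p}W\otimes\E(c\theta)$.
\end{enumerate}
Then $H^i(\cP,\cW)\to H^i(I,W)$ is an isomorphism for $i<n$. Here the map is restriction, followed in case \textup{(ii)} by the sum map $\cW|_I=W^{\oplus p}\to W$.
\end{prop}
\begin{proof}
In both cases $m\ge64n+19$. In case (i) the index $c$ takes only the value $0$.

\emph{Step 1: reduction to a local statement.} Let
\[
\widetilde I=\{(f,s)\in\cP\times\A^1:\deg\big(f-s^df_0(x/s)\big)\le m\}.
\]
This is a $\Gm$-stable affine space. Its fiber at $s=0$ is $\cA$, and $(f,s)\mapsto(f_s,s)$ identifies $\widetilde I^\circ$ with $I\times\Gm$. Form $Rj_*\cW$ on $\cP\times\A^1$ and $Rj_*W$ on $\widetilde I$, and let $\cK_1$ and $\cK_2$ be their restrictions to $\cA$. The natural map between them fits in a triangle $\mathcal C\to\cK_1\to\cK_2$. By (S2), at the origin this map is the map of the proposition tensored with $R\Gamma(\Gm,\overline{\mathbb Q}_\ell)$.

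By (S1), $\cK_1[m+1]$ and $\cK_2[m+1]$ lie in $\pD$, and hence so does $\mathcal C[m+1]$. We claim that the support of $\mathcal C$ has codimension greater than $n$ in $\cA$. Given this, $\mathcal C$ vanishes in degrees at most $n$, and the proposition follows.

The components of the support are $\Gm$-stable. So let $Z$ be as in Lemma \ref{rigid} with $\rho=n$, and let $f_1$ be its geometric generic point. Let $B$ and $B_I$ be the strict henselizations of $\cP\times\A^1$ and $\widetilde I$ at $(f_1,0)$. It suffices to prove that
\begin{equation}\label{local}
R\Gamma(B^\circ,\cW)\longrightarrow R\Gamma(B_I^\circ,W)
\end{equation}
is an isomorphism. By Lemma \ref{phase}, $W$ is a direct sum on $B^\circ$ of sheaves
\begin{equation}\label{summand}
\cG\otimes\E(s^{-d}\varphi_\mu),\qquad \varphi_\mu=\sum_{z\text{ simple}}\mu(z)f(z),\qquad \mu(z)\in\F_p.
\end{equation}
Here $\cG$ is built by tensor operations from $\mathcal Q$ and the $V_z$ at the multiple roots. The corresponding summands of $\cW$ have phases $\varphi_\mu+c\tilde\theta$, where $\tilde\theta=s^d\theta(f_s)$. The function $\tilde\theta$ is regular on $\cP\times\A^1$ and vanishes on $\widetilde I$. We treat each summand \eqref{summand} separately.

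\emph{Step 2: local coordinates.} Let $\Sigma$ be a set of roots of $f_1'$ containing all the multiple ones. By Hensel's lemma, it defines a monic factor $Q$ of $f'$ over $B$. Let $R$ be either $Q^3$ or $Q^3s^{\deg H}H(x/s)$, and suppose that $e=\deg R\le m$. Division by $R$ gives
\[
f=s^df_0(x/s)+g+Ru,\qquad \deg g<e,\quad\deg u<d-e.
\]
The condition $Q\mid f'$ does not involve $u$. Let $T$ be the variety of triples $(s,Q,g)$ that satisfy it. Since $Q$ is prime to $f'/Q$, the choice of $Q$ is \'etale over $\cP\times\A^1$. So $B$ is a strict henselization of $T\times\A^{d-e}_u$, and $B_I$ is given by $\deg u\le m-e$. Both are essentially smooth over $T$.

For $z\in\Sigma$, the sheaf $V_z$ is pulled back from the henselization of $T$. This is Tougeron's finite determinacy argument \cite{Tou}. Let $f^*$ be obtained from $f$ by freezing $u$ at its value at the closed point. Then $f=f^*+Q^3b$ for a polynomial $b$, and $(f^*)'=QU$ with $U$ a unit at $z$. The equation $f^*(x+Q^2v)=f(x)$ follows from an equation of the form
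\[
Uv+Qv^2(\cdots)=b.
\]
Since $Q$ lies in the maximal ideal at $z$, Hensel's lemma solves this for $v$. Then $x\mapsto x+Q^2v$ is a change of coordinate at $z$, and Lemma \ref{phase} gives the assertion. In particular, $\cG$ is pulled back from $T$.

\emph{Step 3: summands for which \eqref{relation} fails.} Let $\Sigma$ be the set of multiple roots, and take $R=Q^3$, so that $e\le9n$. The failure of \eqref{relation} says that $\varphi_\mu$ has non-zero derivative in some direction $u$ with $\deg u\le m-e$. The same holds for $\varphi_\mu+c\tilde\theta$, because $\tilde\theta$ vanishes on $\widetilde I$. By Lemma \ref{vanish}(b), the summand contributes zero to both sides of \eqref{local}.

\emph{Step 4: summands for which \eqref{relation} holds.} By Lemmas \ref{codim} and \ref{rigid}, we can choose $\Sigma$ so that $\deg Q\le21n+4$ and $\mu$ equals a constant $c_0$ outside $\Sigma$. Take $R=Q^3$ in case (i), and $R=Q^3s^{\deg H}H(x/s)$ in case (ii). Then $e\le m$, and in case (i) also $e<r(I)$.

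The difference $\varphi_\mu-c_0\sigma$ involves only the roots of $Q$ and $f\bmod Q$, so it is pulled back from $T$. In case (ii) the same is true of $\tilde\theta-\sigma$, because $H$ divides $R(sx)$. Thus the summand of $\cW$ with index $c$ has the form
\begin{equation}\label{sector}
\cG_c\otimes\E\big((c_0+c)s^{-d}\sigma\big),\qquad\text{with $\cG_c$ pulled back from $T$.}
\end{equation}
If $c_0+c=0$, smooth base change shows that restriction from $B^\circ$ to $B_I^\circ$ is an isomorphism on its cohomology.

If $c_0+c\ne0$, then \eqref{sector} has no cohomology on $B^\circ$. To see this, note that $f_1'$ has a non-zero simple root. So, by the Vandermonde determinant, there is a least $j\in\{1,\dots,N\}$ with $\pi_j(f_1')\ne0$. Since $f_1\in\cA$, Newton's identities give $j\ge d-m>e$. The polynomial $Rx^{j-e}$ is monic of degree $j$ and has no constant term. By \eqref{dsigma}, the derivative of $\sigma$ in this direction is $\pi_j(f_1')\ne0$, and Lemma \ref{vanish}(b) applies.

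In case (ii) exactly one $c$ satisfies $c_0+c=0$, so we are done. We are also done in case (i) if $c_0=0$. It remains to show, in case (i) with $c_0\ne0$, that \eqref{sector} has no cohomology on $B_I^\circ$. By Lemma \ref{root}, on $B_I^\circ$ the function $s^{-d}\sigma(f)=\sigma(f_s)$ is the sum of a function on $T^\circ$ and the linear form
\[
\lambda(u)=s^{-d}\beta\big(R(sx)u(sx)\big).
\]
As $e<r(I)$, the affine-linear equations $\beta(x^iG)=0$, for $0\le i\le m-e$, have no solution $G\in\cM_e$. Some linear combination of their left sides is therefore identically $1$. In other words, there is $u_0\in\F_q[x]$ with $\deg u_0\le m-e$ such that $\beta(u_0G)=1$ for every monic $G$ of degree $e$. Taking $G=s^{-e}R(sx)$, we get
\[
\lambda\big(s^{m-e}u_0(x/s)\big)=s^{m-d}.
\]
The coefficients of $s^{m-e}u_0(x/s)$ are polynomials in $s$. Lemma \ref{vanish}(a) now gives the required vanishing.
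\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmixed}]
Let $m<d/2$. Expand $\Lambda$ into the $d^K$ trace functions of the sheaves \eqref{W}, and apply (S3) on $I$ and on $\cP$. The duals of these sheaves have the same form, and the maps in Proposition \ref{compare} commute with Frobenius. So the terms with $i<n$ agree. By \eqref{bettiW}, the other terms contribute $O(d^{K+1}2^{(K+1)d}q^{-n/2})$. The largest $n$ allowed in cases (i) and (ii) gives \eqref{first} and \eqref{second} respectively. If no $n$ is allowed, the assertion follows from the trivial bound $|L(f)|\le2^N$.

Now let $m\ge d/2$. Partition $I$ into intervals $I'$ of radius $m'=\lfloor(d-1)/2\rfloor$. The coefficients $a_{d-j}$ with $d-m\le j\le m'$ vary freely among their centers, and there are $h\ge m-d/2$ such indices $j$. By Lemma \ref{rare}, all but a proportion $q^{1-h/9}$ of the $I'$ have $\delta(I')\ge h/1152$. We apply \eqref{first} to these, and the trivial bound to the others.
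\end{proof}

\section{Comparison with the random matrix models}\label{rmt}

Write $L(f)=\det(1-\Theta_f)$ with $\Theta_f\in U(N)$, so that $\epsilon(f)=\det(-\Theta_f)$. By Lemma \ref{root}, the natural model for $\cP$ is the set of $\Theta\in U(N)$ with $\det(-\Theta)^p=\omega^p$. In terms of Schur functions,
\[
\det(1-\Theta)^k=\sum_\lambda s_\lambda(-\Theta)\,s_{\lambda'}(1^k).
\]
Averaging over $SU(N)$ leaves only the terms $\det(-\Theta)^j$ with $0\le j\le k$. Averaging over the determinant then forces $p\mid j$. The mean is therefore $1$ for $k<p$, and $1+\omega^p$ for $k=p$. Up to the arithmetic factor $C_k$, these are the main terms of Theorem \ref{thmk}.

When $r(I)$ is small this model can fail, because the determinant is tied to $f\bmod H$. This is the same kind of correlation as the one found in \cite{GY,You}, and \eqref{second} accounts for it in every moment.

For an extreme example, let $d$ be even with $d\equiv1\pmod p$, and let $I$ have center $ax^d$ and any radius $m<d/2$. Then $\beta=0$. So $\epsilon(f)=\omega$ throughout $I$, and the functional equation gives $L(f)^2=\omega|L(f)|^2$. As a sheaf in $a$, the group $H^1_c(\A^1,\E(ax^d))$ is geometrically the sum of the non-trivial Kummer sheaves of order dividing $d$. Their product is the quadratic one, so $\omega$ changes sign when $a$ is multiplied by a non-square. For a suitable $a$ we thus have
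\[
\operatorname{Re}\,\langle L(f)^2\rangle_I\le0,\qquad\text{whereas } C_2\ge1.
\]
Hence, for every $q$, the main term of Theorem \ref{thmk} is wrong for some intervals of each radius $m<d/2$ and arbitrarily large degree. Some condition on the center is necessary below $d/2$, and that threshold is sharp.

\begin{thebibliography}{MPPRW}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.
\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005).
\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).
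\bibitem[Ent]{Ent} A. Entin, \emph{On the distribution of zeroes of Artin--Schreier $L$-functions}, arXiv:1105.5517.
\bibitem[EP]{EP} A. Entin and N. Pirani, \emph{Local statistics for zeros of Artin--Schreier $L$-functions}, arXiv:2107.02131.
\bibitem[FJL]{FJL} A. Florea, E. Jones and M. Lal\'in, \emph{Moments of Artin--Schreier $L$-functions}, arXiv:2306.16487.
\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979).
\bibitem[GY]{GY} B. Garcia and M. P. Young, \emph{Asymptotic second moment of Dirichlet $L$-functions along a thin coset}, arXiv:2312.08482.
\bibitem[Kat87]{Kat87} N. M. Katz, \emph{On the monodromy groups attached to certain families of exponential sums}, Duke Math. J. 54 (1987).
\bibitem[Kat93]{Kat93} N. M. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. 6 (1993).
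\bibitem[KL]{KL} N. M. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).
\bibitem[KS]{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and $L$-functions at $s=1/2$}, Comm. Math. Phys. 214 (2000).
\bibitem[Lau]{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem[MPPRW]{MPPRW} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.
\bibitem[PY]{PY} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023).
\bibitem[Saw20]{Saw20} W. Sawin, \emph{A representation theory approach to integral moments of $L$-functions over function fields}, arXiv:1810.01303.
\bibitem[Saw21]{Saw21} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021).
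\bibitem[Spr]{Spr} T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).
\bibitem[Tou]{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables. I}, Ann. Inst. Fourier 18 (1968).
\bibitem[WZ]{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.
\bibitem[You]{You} M. P. Young, \emph{Remarks on the distribution of Dirichlet $L$-functions along cosets}, arXiv:2605.07869.
\end{thebibliography}
\end{document}
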